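\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=32mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Quadratic derivations and simple algebras]{Quadratic locally nilpotent derivations of maximal rank and their simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A locally nilpotent derivation of a polynomial ring has maximal rank if it annihilates no coordinate. Homogeneous derivations of this kind were found in higher degree by Freudenburg and by de Bondt, and there are none with linear components. We show that they exist with quadratic components, in every number $n\geq 17$ of variables. Thus a homogeneous quadratic differential equation, all of whose solutions are polynomials, need not have a linear first integral. The construction uses three skew operators on a seven-dimensional quadratic space. We deduce that there are finite-dimensional simple commutative algebras in which the equation $\dot x=x^2$ has only polynomial solutions, and that every finite-dimensional nilpotent commutative algebra embeds in one of them. We also exhibit a cubic Hamiltonian with polynomial flow and no linear first integral.
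\end{abstract}

\maketitle

\section{Introduction}

A nilpotent matrix has linearly dependent rows. Several problems in affine geometry and in nonassociative algebra ask whether this remains true when the matrix is replaced by a homogeneous polynomial map $H=(H_1,\ldots,H_n)$. They differ in how nilpotency is interpreted. We take it to mean that the derivation
\[
D_H=H_1\frac{\partial}{\partial x_1}+\cdots+H_n\frac{\partial}{\partial x_n}
\]
is locally nilpotent, that is, that the solutions of $\dot x=H(x)$ are polynomials in time. The ground field has characteristic zero throughout.

Such derivations appear in the work of Gordan and Noether \cite{GN} on forms with vanishing Hessian. Theirs are the \emph{quasi-translations}, whose solutions are linear in time; see \cite{dB15} and \cite[Chapter 3]{Fr17} for modern accounts. The components of $H$ are linearly independent exactly when $D_H$ has \emph{maximal rank}, meaning that it annihilates no member of any polynomial coordinate system. This is a strong form of the failure of triangularizability, a failure first observed by Bass \cite{Ba}.

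By Rentschler's theorem \cite{Re}, maximal rank does not occur in two variables. Freudenburg \cite{Fr98} found the first examples in three or more variables, among them a homogeneous one in three variables with quintic components. Later de Bondt \cite{dB06} constructed homogeneous quasi-translations with independent components, starting from a quintic one in six variables. These disproved the homogeneous dependence problem \cite[Problem 7.1.5]{vdE}, in which nilpotency is imposed on the Jacobian matrix.

These constructions leave open the lowest nonlinear degree: \emph{does every locally nilpotent derivation with homogeneous quadratic components annihilate a nonzero linear form?} Quasi-translations cannot give a counterexample here; see Proposition \ref{lines}. To our knowledge no counterexample of any kind was known. Our main result answers the question.

\begin{theo}
For every $n\geq 17$ there is a locally nilpotent derivation of maximal rank in $n$ variables whose components are quadratic forms with integer coefficients.
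\end{theo}

The same holds in every degree $d\geq 2$, by Theorem \ref{alldegrees}. Among positive degrees, local nilpotency therefore forces linear dependence only in degree one.

The quadratic case has a second meaning. A quadratic map is the squaring map of a commutative algebra, not necessarily associative. Markus \cite{Ma} used this dictionary to study differential equations, and Umirbaev \cite{Um} used it to relate the dependence problem to \emph{Albert's problem} \cite{Al}. The latter asks whether a finite-dimensional commutative power-associative nilalgebra can be simple. In such a nilalgebra the squaring map is nilpotent in both of the senses above: its Jacobian matrix is nilpotent, and its flow is polynomial. The first property defines the Engel algebras. Simple Engel algebras are the subject of the recent preprint \cite{Engel}, which records that Albert's problem is still open. We show that the second property is compatible with simplicity.

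\begin{theo}
There is a simple commutative algebra of dimension $17$ in which all solutions of $\dot x=x^2$ are polynomials. More generally, every nilpotent commutative algebra of dimension $r$ is a subalgebra of a simple commutative algebra of dimension $17+22r$ with this property.
\end{theo}

Simplicity means that the differential equation has no closed subsystem on a proper nonzero space of linear forms. Our algebras are not Engel algebras (Remark \ref{notengel}), so they do not settle Albert's problem.

We use de Bondt's idea \cite{dB06} of letting the invariants of a group action determine a nilpotent element of its Lie algebra. Substituting quadratic invariants into the coefficients of that element raises the degree to at least three. We take the invariants to be the \emph{velocities} of the coefficients instead, which keeps the system quadratic. The element then moves along an affine line. So we need a linear space of matrices which acts irreducibly, although any two of its members generate a nilpotent associative algebra. Irreducible linear spaces of nilpotent matrices are known from Suttles' algebra \cite{Su} and from the work of Mathes, Omladi\v{c} and Radjavi \cite{MOR}. The one we use lies in the Lie algebra of type $G_2$.

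\vspace{2mm}
\noindent{\bf Structure of the paper.}
\vspace{1mm}

In \S\ref{prelim} we fix notation and recall the dictionary between derivations, flows and algebras. In \S\ref{matrices} we describe the space of matrices. The derivation in $17$ variables is given in \S\ref{maxrank}, Theorem \ref{main}. In \S\ref{simple} we construct the simple algebras; see Theorem \ref{embedding}. In \S\ref{series} we pass to more variables, to higher degrees and to Hamiltonian systems.

\section{Preliminaries}\label{prelim}

Let $K$ be a field of characteristic zero and let $R=K[x_1,\ldots,x_n]$. Let $H=(H_1,\ldots,H_n)$ be a tuple of forms of the same degree $d\geq1$. We write $D=D_H$ for the derivation with $Dx_i=H_i$, and $JH$ for the Jacobian matrix. Derivations are applied to vectors entry by entry.

\begin{definition}[{\bf Local nilpotency}]
The derivation $D$ is \emph{locally nilpotent} if every element of $R$ is annihilated by a power of $D$. In this case we also say that $H$ has \emph{polynomial flow}.
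\end{definition}

\begin{remark}\label{flow}
By the Leibniz rule, the elements annihilated by a power of $D$ form a subalgebra. It is therefore enough to test the variables. The unique formal solution of $\dot x=H(x)$ with initial value $(x_1,\ldots,x_n)$ is
\[
\varphi_t(x)=\sum_{k\geq0}\frac{t^k}{k!}D^kx .
\]
Hence $D$ is locally nilpotent if and only if, for every field $L\supset K$, every solution in $L[[t]]^n$ lies in $L[t]^n$.
\end{remark}

\begin{definition}[{\bf Maximal rank}]
A \emph{coordinate} is a member of a tuple $y_1,\ldots,y_n$ with $R=K[y_1,\ldots,y_n]$. The derivation $D$ has \emph{maximal rank} if its kernel contains no coordinate.
\end{definition}

\begin{lemma}\label{rank}
The derivation $D_H$ has maximal rank if and only if $H_1,\ldots,H_n$ are linearly independent.
\end{lemma}

\begin{proof}
A linear relation among the $H_i$ is the same as a nonzero linear form in $\ker D$, and such a form is a coordinate. Conversely, let $y\in\ker D$ be a coordinate. The Jacobian matrix of a coordinate system is invertible at the origin, so the linear part of $y$ is nonzero. Since $D$ is homogeneous, this linear part also lies in $\ker D$.
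\end{proof}

\begin{remark}
If $D_H$ has maximal rank, then it is not triangular in any coordinate system. Indeed, the first coordinate $y_1$ of such a system would satisfy $Dy_1\in K$. As $H(0)=0$, this forces $Dy_1=0$.
\end{remark}

\begin{definition}[{\bf The algebra of a quadratic map}]
For $d=2$, let $A_H$ be the space $K^n$ with the commutative product
\[
xy=\tfrac12\bigl(H(x+y)-H(x)-H(y)\bigr).
\]
Thus $x^2=H(x)$. We say that $A_H$ has polynomial flow if $H$ does.
\end{definition}

All algebras below are finite-dimensional and commutative, and each is of the form $A_H$. The components of $H$ are independent exactly when $A_H$ is spanned by products. An algebra is \emph{simple} if its product is nonzero and it has no proper nonzero ideal. It is \emph{nilpotent} if all products with sufficiently many factors vanish.

\begin{remark}\label{albert}
Suppose that $A_H$ is power-associative and satisfies an identity $x^k=0$. Then $\varphi_t(x)=x+tx^2+t^2x^3+\cdots$, so $A_H$ has polynomial flow. Moreover, the formal inverse of $x\mapsto x-x^2$ is a finite linear combination of powers of $x$. Hence $\det(1-JH)=1$, and $JH$ is nilpotent by homogeneity.
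\end{remark}

The following known fact shows that a quadratic example must have curved trajectories.

\begin{proposition}\label{lines}
If $H$ is quadratic and $D_H^2x=0$, then the components of $H$ are linearly dependent.
\end{proposition}

\begin{proof}
The hypothesis is the identity $x\,x^2=0$ in $A_H$. Its linearization is $x^2y=-2x(xy)$. Thus multiplication by $x^2$ commutes with multiplication by $x$, and $A_H$ is a Jordan nilalgebra. By a theorem of Albert, a finite-dimensional Jordan nilalgebra in characteristic different from $2$ is nilpotent \cite[Theorem 4.3]{Sch}. In particular, $A_H$ is not spanned by products.
\end{proof}

\section{A space of nilpotent matrices}\label{matrices}

We use the standard dot and cross products on $K^3$, and denote its standard basis by $e_1,e_2,e_3$. Let $M=K\oplus K^3\oplus K^3$, with elements $m=(s,v,w)$. Define a nondegenerate symmetric bilinear form on $M$ by
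\[
\beta(m,m')=ss'-v\cdot w'-v'\cdot w .
\]
For $a\in K^3$ define an operator on $M$ by
\[
N(a)(s,v,w)=(a\cdot w,\ sa,\ a\times v).
\]
The map $a\mapsto N(a)$ is linear and injective. Up to normalization, this is the action of a three-dimensional summand of the classical $\mathbb Z/3$-grading of $\mathfrak g_2$ on the split octonions of trace zero. We only need the following properties.

\begin{lemma}\label{space}
The following hold over $K$ and over every extension of $K$.
\begin{enumerate}
\item[(i)] Each $N(a)$ is skew with respect to $\beta$.
\item[(ii)] One has $N(a)^2(s,v,w)=(0,(a\cdot w)a,0)$ and $N(a)^3=0$.
\item[(iii)] If $u_1,\ldots,u_5$ lie in a two-dimensional subspace, then $N(u_1)\cdots N(u_5)=0$.
\item[(iv)] No proper nonzero subspace of $M$ is stable under all the $N(a)$. In particular, the images of the $N(a)$ span $M$, and their kernels have zero intersection.
\end{enumerate}
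\end{lemma}

\begin{proof}
Since $K$ is an arbitrary field of characteristic zero, it suffices to work over $K$.

(i). We have $\beta(N(a)m,m)=s(a\cdot w)-(sa)\cdot w-v\cdot(a\times v)=0$.

(ii). This follows from $a\times a=0$ and $a\cdot(a\times v)=0$.

(iii). Let $P$ be the subspace and let $P^\perp$ be its orthogonal line for the dot product. If $u,v\in P$, then $u\times v\in P^\perp$. Consider the flag
\begin{align*}
M_0&=0, & M_1&=0\oplus0\oplus P^\perp, & M_2&=0\oplus P\oplus P^\perp,\\
M_3&=K\oplus P\oplus P^\perp, & M_4&=K\oplus P\oplus K^3, & M_5&=M.
\end{align*}
The formula for $N$ gives $N(u)M_i\subset M_{i-1}$ for $u\in P$ and $1\leq i\leq5$.

(iv). Let $M'$ be a nonzero stable subspace, and take a nonzero $(s,v,w)\in M'$. If $s\neq0$, a suitable $N(a)$ sends it to an element with nonzero second entry. If $v\neq0$, a suitable $N(a)$ sends it to an element with nonzero third entry. So we may assume $w\neq0$.

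By (ii), $M'$ contains $(0,a,0)$ whenever $a\cdot w\neq0$. These vectors $a$ span $K^3$, so $M'$ contains $0\oplus K^3\oplus0$. Applying the operators $N(a)$ once gives $0\oplus0\oplus K^3$, and applying them again gives $K\oplus0\oplus0$. Thus $M'=M$. The last assertion follows because the span of the images and the intersection of the kernels are stable subspaces.
\end{proof}

\section{Maximal rank}\label{maxrank}

Consider the polynomial ring in the $17$ entries of
\[
a\in K^3,\qquad m_1=(s_1,v_1,w_1)\in M,\qquad m_2=(s_2,v_2,w_2)\in M.
\]
Put
\[
I=(I_1,I_2,I_3)=\bigl(\beta(m_1,m_1),\ \beta(m_1,m_2),\ \beta(m_2,m_2)\bigr).
\]
Define a derivation $\Delta$ by $\Delta a=I$ and $\Delta m_i=N(a)m_i$. Explicitly, for $i=1,2$,
\begin{equation}\label{system}
\begin{aligned}
\Delta a_1&=s_1^2-2\,v_1\cdot w_1, &\qquad \Delta s_i&=a\cdot w_i,\\
\Delta a_2&=s_1s_2-v_1\cdot w_2-v_2\cdot w_1, & \Delta v_i&=s_i\,a,\\
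\Delta a_3&=s_2^2-2\,v_2\cdot w_2, & \Delta w_i&=a\times v_i.
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
The derivation $\Delta$ is locally nilpotent and has maximal rank. Every variable is annihilated by $\Delta^7$.
\end{theorem}

\begin{proof}
The $17$ quadratic forms in \eqref{system} are nonzero, and no monomial occurs in two of them. They are therefore linearly independent, and $\Delta$ has maximal rank by Lemma \ref{rank}.

Lemma \ref{space}(i) gives $\Delta I=0$. Hence
\[
\Delta^2a=0,\qquad \Delta(I\times a)=I\times I=0.
\]
Write $(s,v,w)$ for either $m_1$ or $m_2$. Starting from $\Delta s=a\cdot w$, we find
\begin{align*}
\Delta^2s&=I\cdot w+a\cdot(a\times v)=I\cdot w,\\
\Delta^3s&=I\cdot(a\times v),\\
\Delta^4s&=I\cdot(I\times v)+s\,I\cdot(a\times a)=0.
\end{align*}
Since $\Delta^4s=0$ and $\Delta^2a=0$, the Leibniz rule gives $\Delta^6v=\Delta^5(sa)=0$. Finally,
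\[
\Delta^2w=I\times v+s\,(a\times a)=I\times v,\qquad \Delta^3w=s\,(I\times a).
\]
Therefore $\Delta^7w=(\Delta^4s)(I\times a)=0$.
\end{proof}

\begin{remark}\label{notengel}
The Jacobian matrix of \eqref{system} is not nilpotent. With respect to the decomposition $K^3\oplus M^{\oplus2}$ it has the form
\[
J=\begin{pmatrix}0&P\\Q&C\end{pmatrix},
\]
where $P=dI$, $C=N(a)\oplus N(a)$ and $Qu=(N(u)m_1,N(u)m_2)$. Take $a=e_1$, $m_1=(0,0,e_1)$ and $m_2=0$. Then $PCQu=(-2u_1,0,0)$, so
\[
\operatorname{tr}J^3=\operatorname{tr}C^3+3\operatorname{tr}(PCQ)=-6.
\]
By Remark \ref{albert}, the algebra of \eqref{system} is not a power-associative nilalgebra. The algebras of \S\ref{simple} contain it as a subalgebra, so they too are neither Engel algebras nor power-associative nilalgebras.
\end{remark}

\section{Simple algebras with polynomial flow}\label{simple}

Let $B$ be a nilpotent commutative algebra of dimension $r\geq0$. The descending chain $B\supset BB\supset B(BB)\supset\cdots$ reaches zero. In coordinates $b_1,\ldots,b_r$ adapted to this chain, the squaring map $(G_1,\ldots,G_r)$ of $B$ satisfies
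\begin{equation}\label{triangular}
G_j\in K[b_1,\ldots,b_{j-1}].
\end{equation}

Let $W=M^{\oplus(2+3r)}$, and write its elements as
\[
\mu=(m_1,m_2,\ p_1,q_1,z_1,\ \ldots,\ p_r,q_r,z_r).
\]
The operator $N(a)$ acts on $W$ by acting on each summand. Let $S_j$ be the operator on $W$ which replaces $(p_j,q_j,z_j)$ by $(0,p_j,q_j)$ and replaces all other entries by zero. Put
\[
\widetilde I(\mu)=I(m_1,m_2)+\sum_{j=1}^r\bigl(\beta(q_j,q_j)-2\beta(p_j,z_j)\bigr)e_1\in K^3 .
\]

\begin{definition}
Let $A(B)$ be the algebra on $K^3\oplus B\oplus W$ whose equation $\dot x=x^2$ reads
\begin{equation}\label{big}
\dot a=\widetilde I(\mu),\qquad
\dot b_j=G_j(b)+\beta(p_j,p_j),\qquad
\dot\mu=\Bigl(N(a)+\sum_{j=1}^rb_jS_j\Bigr)\mu .
\end{equation}
\end{definition}

Its dimension is $3+r+7(2+3r)=17+22r$. Setting $a=0$ and $\mu=0$ shows that $B$ is a subalgebra. For $r=0$ we recover \eqref{system}.

\begin{proposition}\label{polyflow}
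The algebra $A(B)$ has polynomial flow.
\end{proposition}

\begin{proof}
Consider a solution of \eqref{big} with entries in $L[[t]]$, where $L\supset K$ is a field. By Lemma \ref{space}(i), the series $I(m_1,m_2)$ and $\beta(p_j,p_j)$ are constant, and
\[
\frac{d}{dt}\bigl(\beta(q_j,q_j)-2\beta(p_j,z_j)\bigr)=2b_j\beta(p_j,q_j)-2b_j\beta(p_j,q_j)=0.
\]
Hence $\widetilde I$ is constant and $a(t)=a(0)+t\widetilde I$. By \eqref{triangular} and induction on $j$, each $b_j(t)$ is a polynomial.

Let $P\subset L^3$ be a two-dimensional subspace containing $a(0)$ and $\widetilde I$. The matrix
\[
C(t)=N(a(t))+\sum_jb_j(t)S_j
\]
is a polynomial in $t$, whose coefficients lie in the span of $N(P)$ and the $S_j$. The $S_j$ commute with $N(P)$, and a product of any three of them is zero. A product of five elements of $N(P)$ is zero by Lemma \ref{space}(iii). Hence any product of seven coefficients of $C(t)$ vanishes.

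Let $\mathcal T$ be the operator $\nu\mapsto\int_0^tC(\tau)\nu(\tau)\,d\tau$ on formal series with values in $W\otimes L$. It preserves polynomials, and we have just shown that $\mathcal T^7=0$. The equation $\mu=\mu(0)+\mathcal T\mu$ now gives
\[
\mu=(1+\mathcal T+\cdots+\mathcal T^6)\mu(0),
\]
which is a polynomial. We conclude by Remark \ref{flow}.
\end{proof}

\begin{proposition}\label{issimple}
The algebra $A(B)$ is simple, and remains so over every extension of $K$.
\end{proposition}

\begin{proof}
The construction commutes with field extension, so we work over $K$. By \eqref{big}, the product of $K^3$ with $K^3\oplus B$ is zero, and
\[
(a,b,0)(0,0,\mu)=\Bigl(0,\,0,\,\tfrac12\bigl(N(a)+\textstyle\sum_jb_jS_j\bigr)\mu\Bigr).
\]
The product of two elements of $W$ lies in $K^3\oplus B$. Its entries are the polarizations of $\widetilde I$ and of the forms $\beta(p_j,p_j)$.

Let $\mathcal J$ be an ideal containing a nonzero element $x=(a,b,\mu)$. We first show that $\mathcal J\cap W\neq0$. If $\mu\neq0$, Lemma \ref{space}(iv) gives $u\in K^3$ with $ux=\frac12N(u)\mu\neq0$. If $\mu=0$ and $a\neq0$, multiply $x$ by a suitable element of the summand $m_1$. If $\mu=0$, $a=0$ and $b_j\neq0$, multiply $x$ by a nonzero element of the summand $p_j$.

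Now take a nonzero $\mu\in\mathcal J\cap W$. The quadratic form $\widetilde I_1+\widetilde I_3$ is nondegenerate on $W$. Hence there is $\mu'\in W$ such that $\mu\mu'=(a',b',0)\in\mathcal J$ has $a'\neq0$.

The $S_j$ vanish on the summands $m_1$ and $m_2$. Multiplication by $(a',b',0)$ therefore acts on each of these summands as the nonzero operator $\frac12N(a')$. So $\mathcal J$ meets each of them nontrivially. Since $\mathcal J$ is stable under multiplication by $K^3$, it contains both of them by Lemma \ref{space}(iv).

The products of elements of these two summands span $K^3$, so $K^3\subset\mathcal J$. Lemma \ref{space}(iv) then gives $W\subset\mathcal J$. Finally, the square of the element $(1,0,0)$ of the summand $p_j$ is the $j$-th basis vector of $B$. Thus $\mathcal J=A(B)$.
\end{proof}

Combining the two propositions, we obtain:

\begin{theorem}\label{embedding}
Every nilpotent commutative algebra of dimension $r\geq0$ is a subalgebra of a simple commutative algebra of dimension $17+22r$ with polynomial flow. In particular, the $17$-dimensional algebra of \eqref{system} is simple.
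\end{theorem}

\begin{corollary}
Let $K$ be algebraically closed and let $r$ be sufficiently large. There are infinitely many pairwise nonisomorphic simple commutative algebras of dimension $n=17+22r$ with polynomial flow.
\end{corollary}

\begin{proof}
The proofs above apply to every choice of quadratic forms $G_j$ satisfying \eqref{triangular}. The resulting structure tensors form an affine space of dimension $\sum_{j=1}^r\binom j2=\binom{r+1}3$. An isomorphism class is an orbit of $\mathrm{GL}_n$, so it has dimension at most $n^2$. For large $r$ we have $\binom{r+1}3>n^2$, and finitely many orbits cannot cover this affine space.
\end{proof}

\section{Infinite series and a cubic Hamiltonian}\label{series}

We now complete the proof of the first theorem of the introduction. The degrees $d>2$ need little extra work, so we include them.

\begin{theorem}\label{alldegrees}
Let $d\geq2$ and $n\geq17$. There is a locally nilpotent derivation of maximal rank in $n$ variables whose components are forms of degree $d$ with integer coefficients. For odd $d$, it suffices that $n\geq14$.
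\end{theorem}

\begin{proof}
Multiplication by a nonzero element of the kernel preserves both local nilpotency and the independence of the components. Thus $I_1^k\Delta$ is an example for $d=2+2k$ and $n=17$.

For odd degrees, define $\Delta'$ on the $14$ entries of $m_1,m_2$ by $\Delta'm_i=N(I)m_i$. By Lemma \ref{space}(i) and (ii), we have $\Delta'I=0$ and $(\Delta')^3m_i=N(I)^3m_i=0$. A linear relation among the components is a functional $\lambda$ on $M^{\oplus2}$ such that
\[
I_1\ell_1+I_2\ell_2+I_3\ell_3=0,\qquad\text{where } \ell_j=\lambda\bigl(N(e_j)m_1,N(e_j)m_2\bigr).
\]
Write $\ell_j=\ell_j'(m_1)+\ell_j''(m_2)$. Separating bidegrees gives
\[
I_1\ell_1'=0,\qquad I_1\ell_1''+I_2\ell_2'=0,\qquad I_2\ell_2''+I_3\ell_3'=0,\qquad I_3\ell_3''=0.
\]
The quadrics $I_1$ and $I_3$ have rank $7$, so they are irreducible, and neither divides $I_2$. Hence all $\ell_j$ vanish, and $\lambda=0$ by Lemma \ref{space}(iv). Thus $I_1^k\Delta'$ is an example for $d=3+2k$ and $n=14$.

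Let $D$ be any of these examples. Adjoin variables $y_1,\ldots,y_l$, and put
\[
Dy_1=s_1^d,\qquad Dy_{j+1}=y_j^d\quad(1\leq j<l).
\]
By Remark \ref{flow} and induction on $j$, the extension is locally nilpotent. All the old components vanish when $m_1=(2,e_1,2e_1)$, $m_2=0$ and, for even $d$, $a=0$. Since $s_1\neq0$ at this point, $s_1^d$ is not in their span. The remaining components are powers of distinct new variables. Hence all components are independent, and Lemma \ref{rank} applies.
\end{proof}

\begin{corollary}
There is a cubic form $h(x,p)$ in $17+17$ variables whose Hamiltonian system
\[
\dot x=\frac{\partial h}{\partial p},\qquad \dot p=-\frac{\partial h}{\partial x}
\]
has polynomial flow and no nonzero linear first integral.
\end{corollary}

\begin{proof}
Let $H$ be the quadratic map \eqref{system}, and put $h=\sum_ip_iH_i(x)$. The system is $\dot x=H(x)$, $\dot p=-JH(x)^{\mathsf T}p$. Let $Y(t)$ be the Jacobian matrix of the polynomial map $\varphi_t$. Since $\varphi_{-t}\circ\varphi_t$ is the identity, $Y(t)$ is invertible over $K[x,t]$. It satisfies $\dot Y=JH(\varphi_t(x))Y$. Hence the flow is
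\[
(x,p)\longmapsto\bigl(\varphi_t(x),\ (Y(t)^{-1})^{\mathsf T}p\bigr),
\]
which is polynomial in $t$.

A linear first integral gives a linear relation among the partial derivatives of $h$. We may separate it by degree in $p$. The derivatives $\partial h/\partial p_i=H_i$ are independent by Theorem \ref{main}. A relation $\sum_ju_j\,\partial h/\partial x_j=0$ says that $ux=0$ for all $x\in A_H$. Since $A_H$ is simple, this forces $u=0$.
\end{proof}

We do not claim that $17$ is the least possible number of variables. Also, the solutions of \eqref{system} have degree at most six in $t$, while Proposition \ref{lines} excludes only degree one.

\begin{question}
What is the least $n$ for which a locally nilpotent derivation with homogeneous quadratic components can have maximal rank? Can such a derivation satisfy $D^3x=0$? Equivalently, can a nonzero finite-dimensional commutative algebra with the identity $x^2x^2+2x(x\,x^2)=0$ be spanned by its products?
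\end{question}

\end{document}
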